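\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\hT}{\widehat T}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title[The fusion algebra of the Ruijsenaars operators]
{The fusion algebra of the elliptic Ruijsenaars operators at integer coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the difference operators that commute with the elliptic
Ruijsenaars operators of an arbitrary reduced root system, for integer
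coupling constants and a step of infinite order. They are generated by a
family $M_y$, indexed by the points of the Cartan subalgebra, whose
coefficients are the structure constants of its own multiplication. It
follows that the Baker--Akhiezer functions obey a finite product formula.
The spectral variety is Gorenstein, and the structure constants are given by
a Verlinde formula, an integral of three Baker--Akhiezer functions against
its canonical form.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the commutant of the elliptic Ruijsenaars operators
\cite{R}
\[
L_r=\sum_{|I|=r}\ \prod_{i\in I,\,j\notin I}
\frac{[x_i-x_j-m]}{[x_i-x_j]}\;T_I,\qquad r=1,\dots,n .
\]
They act on functions of the differences of $x_1,\dots,x_{n+1}$, and $T_I$
adds $1$ to the variables $x_i$, $i\in I$. The coupling constant $m$ is a
positive integer, and $[u]=\theta(\gamma u,\tau)/\theta(\gamma,\tau)$, where
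$\theta$ is the odd Jacobi theta function with zeros on $\Z+\tau\Z$.
Throughout, $\gamma$ has infinite order in $\C/(\Z+\tau\Z)$. These operators
belong to the root system $A_n$. Komori and Hikami \cite{KH}, developing a
method of Cherednik \cite{Ch}, constructed commuting operators
$L_1,\dots,L_n$ for every reduced irreducible root system, and we treat all
of them together.

For $n=1$ the answer was found by Felder and Varchenko.

\begin{thm}[\cite{FV1}]\label{t0}
Let $n=1$ and let $\gamma$ be real and irrational. The difference operators
with integer shifts and $\gamma^{-1}$-periodic meromorphic coefficients that
commute with $L_1$ form the ring of functions on an affine hyperelliptic
curve. Moreover $L_1$ belongs, up to a factor, to an explicit commuting family
$M_l=\sum_jA^l_j(x)T_j$, where $l\in\C$, $j=l-m,l-m+2,\dots,l+m$ and
$T_jf(x)=f(x+j)$. For generic $l,k$,
\[
M_lM_k=\sum_jA^l_j(k)M_{k+j}.
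\]
\end{thm}

The last formula says that the coefficients of the operators are also the
structure constants of the algebra. Felder and Varchenko pointed out that
this is the behavior of a fusion algebra, with the Baker--Akhiezer function
in the place of the characters, and they asked for an interpretation like
that of Verlinde \cite{V}. Finite product formulas for Baker--Akhiezer
functions on other curves go back to Krichever and Novikov, see
\cite[\S12.3]{BEL}.

The work in higher rank that is closest to ours is the following. For the
elliptic Calogero--Moser differential operators, algebraic integrability at
integer coupling was conjectured in \cite{CV} and proved in \cite{BEG} and
\cite{CEO}. The second paper also computes Bloch eigenfunctions for two
difference operators of rank two and raises the general difference case. In
type $A$, eigenfunctions of the Ruijsenaars operator are given by the nested
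Bethe ansatz \cite{FV2}, \cite{B}. In the trigonometric limit, additional
commuting operators were found in \cite{ES} and \cite{C1}, and orthogonality
relations for the Baker--Akhiezer functions in \cite{CE}. That theory rests
on an explicit dependence on the spectral variable, which is lost in the
elliptic case. In the rational limit, the ring of quasi-invariants is
Gorenstein, as conjectured in \cite{FeV} and proved in \cite{EG}. Finally,
van Diejen and G\"orbe \cite{DG} obtained a finite-dimensional elliptic
fusion ring, with a Verlinde formula, by restricting the operators of type
$A$ to bounded partitions at special values of $\gamma$.

We construct the operators $M_l$ for all root systems, and derive the
structure of the commutant from them. Let $R\subset V^*$ be the root system,
where $\dim_\C V=n$. Let $W$ be its Weyl group, $P\supset Q$ the coweight and
coroot lattices in $V$, and $m_\alpha$ a $W$-invariant family of positive
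integers. Put
\[
\rho=\frac12\sum_{\alpha>0}m_\alpha\alpha^\vee,\qquad
\rho'=\frac12\sum_{\alpha>0}(m_\alpha+1)\alpha^\vee,
\]
\[
\phi(x)=\prod_{\alpha>0}\prod_{j=1}^{m_\alpha}[\alpha(x)-j],\qquad
\Delta(x)=\phi(x)\phi(-x).
\]
Let $Z$ be the finite set of points of $\rho+Q$ in the convex hull of
$W\rho$. Let $\Lambda$ be the lattice of zeros of $[u]$. We call $y\in V$
\emph{regular} if $\alpha(y)\notin\Z+\Lambda$ for all roots $\alpha$. A
meromorphic function on $V$ is \emph{elliptic} if it is periodic under the
lattice $\Lambda P$. Write $T_\nu f(x)=f(x+\nu)$. An operator
$D=\sum D_\nu(x)T_\nu$ is \emph{of elliptic type} if $\phi^{-1}D\phi$ has
elliptic coefficients. For $y\in V$, let $\A_y$ be the space of finite
difference operators of elliptic type with shifts $\nu\in y+P$ that commute
with $L_1,\dots,L_n$. Thus $\A_0$ is the commutant. It contains
$S=\C[L_1,\dots,L_n]$.

\begin{thm}\label{t1}
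There are pairwise commuting operators
\[
M_y=\sum_{\nu\in Z}A_\nu(x,y)\,T_{y+\nu}\ \in\ \A_y,\qquad y\in V,
\]
with the following properties.
\begin{enumerate}
\item[(i)] The function $\Delta(x+y+\nu)A_\nu(x,y)$ is entire on $V\times V$
and symmetric in $x,y$. We have $M_\rho=1$, $wM_yw^{-1}=M_{wy}$ for $w\in W$,
and
\[
A_\rho(x,y)=\frac{\phi(x)\phi(y)}{\phi(-\rho)\phi(x+y+\rho)}.
\]
\item[(ii)] If $y+y'$ is regular, then
\[
M_yM_{y'}=\sum_{\nu\in Z}A_\nu(y,y')\,M_{y+y'+\nu}.
\]
\item[(iii)] If $y$ is regular, the $M_{y+\mu}$, $\mu\in P$, form a basis of
$\A_y$, and $DM_y=\sum_\nu D_\nu(y)M_{y+\nu}$ for all $D\in S$.
\end{enumerate}
\end{thm}

For $n=1$ these are the operators of Theorem \ref{t0}, up to a constant
factor. The role of the Weyl denominator is played by the operator
\[
N=\sum_{w\in W}\sgn(w)M_{w\rho'}\in\A_0 .
\]

\begin{thm}\label{t2}
The algebra $\A=\bigoplus_{y\in V/P}\A_y$ is commutative and is generated by
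the $M_y$, and $\A_y\A_{y'}=\A_{y+y'}$ for all $y,y'$. The commutant $\A_0$
is a domain, it is free of rank $|W|$ over $S$, and $\A_0^W=S$. The spectral
variety $X=\Spec\A_0$ is Gorenstein, and its dualizing module is generated by
$dL_1\wedge\dots\wedge dL_n/N$.
\end{thm}

We regard a point $t\in X$ as a homomorphism $\A_0\to\C$, and we normalize
the canonical form as
\[
\Omega=\frac{\phi(-\rho)\phi(\rho')}{(2\pi i)^n}\,
\frac{dL_1\wedge\dots\wedge dL_n}{N}.
\]

\begin{thm}\label{t3}
For every $t\in X$ there is an entire function $\psi(t,x)$ of $x$ such that
$\psi(t,\rho)=1$, $D\psi=t(D)\psi$ for $D\in\A_0$, $\psi/\phi$ has constant
multipliers under $\Lambda P$, and
\begin{equation}\label{eprod}
\psi(t,x)\,\psi(t,y)=\sum_{\nu\in Z}A_\nu(x,y)\,\psi(t,x+y+\nu).
\end{equation}
There is a compact $n$-torus $\mathcal T\subset X$ such that, whenever
$z-z'\in P$,
\begin{equation}\label{eorth}
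\int_{\mathcal T}\psi(t,z)\,\psi(t,-z')\,\Omega=\delta_{zz'}\,\Delta(z),
\end{equation}
and, whenever $z=x+y+\nu$ with $\nu\in Z$,
\begin{equation}\label{ever}
\Delta(z)A_\nu(x,y)=\int_{\mathcal T}\psi(t,x)\,\psi(t,y)\,\psi(t,-z)\,\Omega .
\end{equation}
\end{thm}

Formula \eqref{ever} is the Verlinde formula of our algebra. To our
knowledge, the operators $M_y$ and the formulas \eqref{eprod}--\eqref{ever}
are new for every $n\geq2$.

In \cite{FV1} the operators are given in closed form, and their product rule
is derived from the Bethe ansatz. We use neither. The structure constants of
$S$ in a suitable basis are symmetric in two lattice variables, and are theta
functions of one of them. They therefore extend to theta functions of both.
This defines $M_y$ as an infinite series, one for each Weyl chamber. A count
of zeros and poles in a single variable shows that the series of two adjacent
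chambers are equal. So all the series are equal, and hence they are finite.

In the last section we deduce that the eigenvalue problem is algebraically
integrable and has an Abelian Galois group.

\section{Elliptic numbers and root systems}

We have $\Lambda=\Z\omega+\Z\omega'$ with $\omega=1/\gamma$,
$\omega'=\tau/\gamma$, and
\[
[u+\omega]=-[u],\qquad [u+\omega']=-e^{-\pi i\tau-2\pi i\gamma u}[u].
\]
The assumption on $\gamma$ means that $\Z\cap\Lambda=\{0\}$.

Let $\alpha_i$ be the simple roots, $\varpi_i$ the dual basis of $P$, and
$P_+$, $Q_+$ the cones of nonnegative integer combinations of the $\varpi_i$
and of the $\alpha_i^\vee$. We write $\nu\le\nu'$ if $\nu'-\nu\in Q_+$. The
linear form $\hgt$ is defined by $\hgt(\alpha_i^\vee)=1$. We have
$\alpha_i(\rho)=m_{\alpha_i}$ and $\rho'=\rho+\rho_0$ with
$\rho_0=\sum\varpi_i$. The set $Z$ consists of the $\nu$ such that
$w\nu\le\rho$ for all $w\in W$. Since $\alpha(\rho)\geq m_\alpha$ for
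$\alpha>0$, the function $\Delta$ has no zeros on
\[
\Gamma=\rho'+P_+ .
\]
Also $\phi(-\rho)\ne0$.

The coordinates $\alpha_i(x)$ identify $\E=V/\Lambda P$ with
$(\C/\Lambda)^n$. We say that a statement holds for \emph{deep} $x\in P$ if
it holds when all $\alpha_i(x)$ are large enough. The deep points form a
product of infinite subsets of $\C/\Lambda$, so they are Zariski dense in
$\E$. So is any coset of $P$.

Put $\hT_\nu=\phi T_\nu\phi^{-1}$. The operators of elliptic type are the
sums $\sum d_\nu(x)\hT_\nu$ with elliptic $d_\nu$. Equivalently, their
coefficients satisfy, for $\mu\in P$,
\begin{equation}\label{emult}
D_\nu(x+\omega\mu)=D_\nu(x),\qquad
D_\nu(x+\omega'\mu)=e^{2\pi i\gamma B(\nu,\mu)}D_\nu(x),
\end{equation}
where $B(\nu,\mu)=\sum_{\alpha>0}m_\alpha\alpha(\nu)\alpha(\mu)$. This
condition is $W$-invariant.

The shifts of each operator below lie in one coset of $P$, its \emph{class}.
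The \emph{support} of $D$ is the set of $\nu$ with $D_\nu\ne0$. A
\emph{formal} operator is a possibly infinite sum whose support lies in a
finite union of sets $\nu-Q_+$. Formal operators can be multiplied, they have
no zero divisors, and a formal operator whose support has a greatest element
is invertible. If the coefficients of $D$ are regular at $x$, the \emph{row}
of $D$ at $x$ is the formal sum
$\delta_xD=\sum_\nu D_\nu(x)\delta_{x+\nu}$.

\begin{definition}
An operator $D$ of elliptic type, finite or not, is \emph{admissible} if, for
each $\nu$, the function $D\ang{x,x+\nu}=\Delta(x+\nu)D_\nu(x)$ is entire,
and if for every root $\alpha$
\begin{align}
D\ang{x,z}&=D\ang{s_\alpha x,z}&&\text{when }\alpha(x)\in\{1,\dots,m_\alpha\},
\label{ex}\\
D\ang{x,z}&=D\ang{x,s_\alpha z}&&\text{when }\alpha(z)\in\{1,\dots,m_\alpha\}.
\label{ez}
\end{align}
\end{definition}

These are the quasi-invariance conditions of \cite{C1}, imposed on both
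arguments of the kernel. We will use the following observation twice.

\begin{lemma}\label{lres}
Let $1\le j\le m_\alpha$ and $\nu'=\nu-j\alpha^\vee$. Then $1/\Delta(x+\nu)$
and $1/\Delta(x+\nu')$ have simple poles with opposite residues along the
hyperplane $H:\alpha(x+\nu)=j$.
\end{lemma}
\begin{proof}
The divisor of $\Delta$ is reduced. Since $\Delta$ is $W$-invariant,
$\Delta(x+\nu')=\Delta(s_Hx+\nu)$, where $s_H$ is the reflection in $H$.
\end{proof}

\section{The Ruijsenaars operators of a root system}

We recall the construction of \cite{KH}, for $W$-invariant complex coupling
constants $k=(k_\alpha)$ close to $m$. The extended affine Weyl group is
generated by $W$ and the translations by $P$. It acts on functions by
$(vf)(x)=f(v^{-1}x)$. The affine roots are the functions $a=\alpha+j$,
$j\in\Z$. We write $\bar a=\alpha$, and we denote the simple affine roots by
$a_0,\dots,a_n$ and their reflections by $s_0,\dots,s_n$. Put
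\[
\sigma_\eta(u)=\frac{[u-\eta]}{[u][-\eta]},\qquad
\xi=-\frac12\sum_{\alpha>0}k_\alpha\alpha .
\]
For $\lambda\in P_+$ take a reduced decomposition
$s_{i_1}\cdots s_{i_l}\pi$ of the translation $x\mapsto x-\lambda$, with $\pi$
of length zero. The affine roots $s_{i_1}\cdots s_{i_{r-1}}(a_{i_r})$ are the
$\alpha+j$ with $\alpha>0$ and $0\le j<\alpha(\lambda)$. Let $\beta_r$ be their
linear parts and $\eta_r=\xi(\beta_r^\vee)$. Set
\[
Y^\lambda=G_1\cdots G_l\,\pi,\qquad
G_r=[-k_{\beta_r}]\bigl(\sigma_{k_{\beta_r}}(a_{i_r})\,s_{i_r}
-\sigma_{\eta_r}(a_{i_r})\bigr).
\]
Up to a constant this is the product of $R$-matrices of \cite{KH}. At $k=m$
the $\eta_r$ are nonzero integers, so $Y^\lambda$ is holomorphic in $k$ near
$m$. Expand $Y^\lambda=\sum_vc_v(x)v$. On $W$-invariant functions it acts as
the difference operator
\[
L_\lambda=\sum_vc_v(x)T_{-v(0)}=\sum_\nu L_{\lambda,\nu}(x)T_\nu .
\]

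\begin{thm}[{\cite{KH}; see also \cite[\S\S3, 5]{K},
\cite[Theorems 6.2, 6.3]{C2}}]
The operators $L_\lambda$, $\lambda\in P_+$, are $W$-invariant and
independent of the reduced decomposition, and
$L_\lambda L_\mu=L_{\lambda+\mu}$.
\end{thm}

The elements $v$ that occur lie below the translation in the Bruhat order,
and the translation is the shortest element of its coset modulo $W$. Hence
all shifts of $L_\lambda$ are $\le\lambda$, and
\[
L_{\lambda,\lambda}(x)=\prod_{\alpha>0}\ \prod_{0\le j<\alpha(\lambda)}
\frac{[\alpha(x)+j-k_\alpha]}{[\alpha(x)+j]} .
\]
At $k=m$ this gives
\begin{equation}\label{elead}
L_\lambda=\hT_\lambda+\text{terms with shifts}<\lambda .
\end{equation}
We put $L_i=L_{\varpi_i}$ at $k=m$. The $L_\lambda$ form a basis of the
polynomial algebra $S$.

\begin{proposition}\label{padm}
Every element of $S$ is admissible.
\end{proposition}
\begin{proof}
We first establish three properties of $L_\lambda$ for variable $k$. The
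second and third are residue conditions of the kind used in \cite{GKV} and
\cite{Ra}.

A term in the expansion of $Y^\lambda$ is given by a sequence
$v_1=1,v_2,\dots,v_{l+1}$ in which each step is a \emph{crossing},
$v_{r+1}=v_rs_{i_r}$, or a \emph{fold}, $v_{r+1}=v_r$. Put
$b_r=v_r(a_{i_r})$. Up to constants, a crossing contributes the factor
$\sigma_{k_{\beta_r}}(b_r)$ and a fold contributes $\sigma_{\eta_r}(b_r)$. If
$C$ is the fundamental alcove, then $b_r$ is positive on $v_rC$, and a
crossing passes through the wall $b_r=0$. Let $v=v_{l+1}\pi$ and
$\nu=-v(0)$, and let $g$ be the linear part of $v$. The last alcove is
$-\nu+gC$.

\emph{Multipliers.} The term is $\omega P$-periodic. Under
$x\mapsto x+\omega'\mu$ it is multiplied by $e^{2\pi i\gamma F(\mu)}$, where
\[
F=\sum_{\text{crossings}}k_{\beta_r}\bar b_r+\sum_{\text{folds}}\eta_r\bar b_r.
\]
Opposite crossings of a wall cancel in the first sum, which is therefore
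\[
\sum_{\alpha>0}k_\alpha\alpha(\nu)\alpha
+\sum_{\alpha>0,\ g^{-1}\alpha<0}k_\alpha\alpha
=\sum_{\alpha>0}k_\alpha\alpha(\nu)\alpha-\xi+g\xi .
\]
Let $g_r$ be the linear part of $v_r(s_{i_1}\cdots s_{i_{r-1}})^{-1}$. It does
not change at a crossing. At a fold $g_{r+1}=g_rs_{\beta_r}$, so that
$g_{r+1}\xi=g_r\xi-\eta_r\bar b_r$. Since $g_1=1$ and $g_{l+1}=g$, the second
sum is $\xi-g\xi$. This proves \eqref{emult}, with $k$ in place of $m$.

\emph{Zeros.} If $\alpha>0$ and $0\le j<\alpha(\nu)$, the sequence has a
crossing with $b_r=\alpha+j$. So, for generic $k$, the coefficient
$L_{\lambda,\nu}$ vanishes on the hyperplane $\alpha(x)+j=k_\alpha$. By
$W$-invariance the same holds for $\alpha<0$.

\emph{Poles.} They lie on hyperplanes $\alpha(x)\in\Z+\Lambda$. Because of
the multipliers and the equality $\alpha(P)=\Z$, it suffices to consider
$H:\alpha(x)=c$ with $c\in\Z$. Let $p$ be a generic point of $H$. Its
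stabilizer in the extended affine Weyl group is $\{1,s_H\}$. The residue of
$\sigma_\eta$ at $0$ does not depend on $\eta$. Hence each $G_r$, and so
$Y^\lambda$, preserves the space of families of holomorphic germs at the
points of the orbit of $p$. Apply $Y^\lambda$ to a constant germ and to a
linear germ at $v^{-1}p$. We find that $c_v$ has at most a simple pole along
$H$ and that $c_v+c_{s_Hv}$ is regular. Define $\nu'$ by
$x+\nu'=s_\alpha(x+\nu)$ on $H$. Summing over $v$, we see that
$L_{\lambda,\nu}$ has at most a simple pole along $H$, and that
$L_{\lambda,\nu}+L_{\lambda,\nu'}$ is regular there.

Now we let $k$ tend to $m$. After changing the sign of $\alpha$ and
exchanging $\nu$ with $\nu'$ if necessary, we have $c\geq0$ and
$e=c+\alpha(\nu)\geq0$. Put $u=\alpha(x)-c$ and $\epsilon=k_\alpha-m_\alpha$.

If $e=0$, then $\nu=\nu'$ and there is no pole. If $1\le e\le m_\alpha$, Lemma
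\ref{lres} shows that $L_\lambda\ang{x,x+\nu}$ and $L_\lambda\ang{x,x+\nu'}$
are regular and equal on $H$. This gives \eqref{ez}.

Let $e>m_\alpha$. The zero of $L_{\lambda,\nu'}$ attached to $-\alpha$ and
$j=m_\alpha+c$ gives $uL_{\lambda,\nu'}=(u+\epsilon)r'$, with $r'$ holomorphic
in $(x,k)$ near $(p,m)$. Thus at $k=m$ the coefficient $L_{\lambda,\nu'}$ is
regular along $H$, and so is $L_{\lambda,\nu}$. This completes the proof that
the kernel is entire. If moreover $c\le m_\alpha$, the zero of
$L_{\lambda,\nu}$ with $j=m_\alpha-c$ gives $uL_{\lambda,\nu}=(u-\epsilon)r$.
The residues cancel for all $k$, so $r=r'$ at $u=0$. At $k=m$ this says that
$L_{\lambda,\nu}=L_{\lambda,\nu'}$ on $H$.

Thus, if $\alpha(x)\in\{1,\dots,m_\alpha\}$, then
$L_\lambda\ang{x,z}=L_\lambda\ang{x,s_\alpha z}$ for every $z\in x+P$. By
$W$-invariance this is \eqref{ex}.
\end{proof}

From now on $k=m$.

\section{Difference operators commuting with the Ruijsenaars operators}

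\begin{lemma}\label{llead}
Let $D$ be a formal operator of elliptic type commuting with $S$, and let
$\nu$ be a maximal element of its support. Then the term of $D$ with shift
$\nu$ is a constant multiple of $\hT_\nu$.
\end{lemma}
\begin{proof}
Write this term as $d_\nu\hT_\nu$. By \eqref{elead}, the terms with shift
$\nu+\varpi_i$ in $L_iD=DL_i$ give $d_\nu(x+\varpi_i)=d_\nu(x)$. A
$P$-periodic elliptic function is constant.
\end{proof}

We next let $S$ act on the cone $\Gamma$. For $D\in S$ and $x,z\in\Gamma$ put
\[
c_D(x,z)=\frac1{\Delta(z)}\sum_{w\in W}\sgn(w)D\ang{x,wz}.
\]
Let $\mathcal H$ be the space of families $h$ of holomorphic germs at the
points of $P$ that are divisible by $\Delta$ and satisfy
$h(wx)=\sgn(w)h(x)$.

\begin{lemma}\label{lcone}
The algebra $S$ preserves $\mathcal H$, and
$(Dh)(x)=\sum_{z\in\Gamma}c_D(x,z)h(z)$ for $x\in\Gamma$. Consequently
$c_{DD'}(x,z)=\sum_{u\in\Gamma}c_D(x,u)c_{D'}(u,z)$.
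\end{lemma}
\begin{proof}
The function $(Dh)(x)=\sum_{z\in x+P}D\ang{x,z}(h/\Delta)(z)$ is holomorphic
and anti-invariant. By \eqref{ex} it takes equal values at $x$ and
$s_\alpha x$ if $\alpha(x)\in\{1,\dots,m_\alpha\}$, so it vanishes on these
hyperplanes. They are the only components of the divisor of $\Delta$ that
meet $P$. Thus $Dh\in\mathcal H$.

Now take $x\in\Gamma$ and split the sum into $W$-orbits. Orbits with
nontrivial stabilizer contribute nothing, since $h/\Delta$ is anti-invariant.
If the dominant point $z$ of a free orbit is not in $\Gamma$, then
$1\le\alpha_i(z)\le m_{\alpha_i}$ for some $i$, and the terms $wz$ and $ws_iz$
cancel by \eqref{ez}. This proves the formula for $Dh$. The last assertion
follows because the values of $h$ on $\Gamma$ can be chosen freely.
\end{proof}

Suppose that all shifts of $D\in S$ are $\le\lambda$. Its support is
$W$-invariant, so the term $w$ of $c_D(x,z)$ vanishes unless
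\begin{equation}\label{esupp}
z\le w^{-1}x+\lambda .
\end{equation}
In particular $c_{L_\lambda}(\rho',z)$ vanishes unless $z\le\rho'+\lambda$,
and its value at $z=\rho'+\lambda$ is $\phi(\rho')/\phi(\rho'+\lambda)\neq0$.
By triangularity, for each $y\in\Gamma$ there is a unique $F_y\in S$ with
$c_{F_y}(\rho',z)=\delta_{yz}$, and
\[
F_y=\frac{\phi(y)}{\phi(\rho')}\,\hT_{y-\rho'}+\text{lower terms}.
\]
These are elliptic analogues of the Macdonald polynomials, of the kind
introduced for type $A$ in \cite{DG}. We now continue them analytically in
$y$.

\begin{proposition}\label{pK}
There are entire functions $E_\kappa$ on $V\times V$, $\kappa\in Q_+$, such
that the formal operators
\[
K_y=\sum_{\kappa\in Q_+}\frac{E_\kappa(x,y)}{\Delta(x+y-\rho'-\kappa)}\,
T_{y-\rho'-\kappa},\qquad y\in V,
\]
are admissible, commute with $S$ and with each other, and have leading term
$\phi(y)\phi(\rho')^{-1}\hT_{y-\rho'}$.
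\end{proposition}
\begin{proof}
Fix $\kappa$ and write $z=x+y-\rho'-\kappa$. For $x,y\in\Gamma$, Lemma
\ref{lcone} gives $c_{F_y}(x,\cdot)=c_{F_xF_y}(\rho',\cdot)$, which is
symmetric in $x$ and $y$. For $D=F_y$, condition \eqref{esupp} reads
$x-w^{-1}x\le\kappa$, and for deep $x$ it forces $w=1$. Therefore
\begin{equation}\label{esym}
F_y\ang{x,z}=F_x\ang{y,z}\qquad\text{for }x,y\in\Sigma,
\end{equation}
where $\Sigma$ is the set of points of $P$ that are deep enough relative to
$\kappa$.

Let $\mathcal L$ be the line bundle on $\E\times\E$ whose sections are the
entire functions with the same multipliers as $\phi(x)\phi(y)\phi(-z)$. Its
restriction $\mathcal L_y$ to $\E\times\{y\}$ is ample. By admissibility, the
left side of \eqref{esym} is, for $y\in\Sigma$, a section of $\mathcal L_y$.
Likewise the right side is, for $x\in\Sigma$, a section over $\{x\}\times\E$.
We claim that these sections come from one section $E_\kappa$ of $\mathcal L$.

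By ampleness, the spaces $H^0(\E,\mathcal L_y)$ form a vector bundle over
$\E$, of some rank $d$. Let $y_0\in\E$. Since $\Sigma$ is dense, there are
$x_1,\dots,x_d\in\Sigma$ such that evaluation at these points is an
isomorphism on $H^0(\E,\mathcal L_y)$ for $y=y_0$, and hence for all $y$ in a
Zariski neighborhood $U$ of $y_0$. The given sections over the
$\{x_i\}\times\E$ then determine a section of $\mathcal L$ over $\E\times U$.
By \eqref{esym}, it equals $F_y\ang{x,z}$ for all $x$ when
$y\in\Sigma\cap U$. By density the sections obtained for different $U$ agree.
This proves the claim.

So $K_y=\phi(y)\sum_\kappa e_\kappa(x,y)\hT_{y-\rho'-\kappa}$ with $e_\kappa$
elliptic in both variables, and each individual coefficient of $K_y$ agrees
with that of $F_y$ for deep $y$. The leading term is then as stated. A given
coefficient of $[K_y,L_i]$ or of $[K_y,K_{y'}]$ involves finitely many
$\kappa$. Up to the factor $\phi(y)$ or $\phi(y)\phi(y')$, and in the basis
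$\hT_\nu$, it is elliptic in all variables. It vanishes for deep $y,y'$,
hence identically.

The same argument proves admissibility. In \eqref{ex} we keep $x$ fixed, and
both sides have the multipliers of $\phi(y)\phi(-z)$ as functions of $y$. In
\eqref{ez} we keep $z$, and thus $x+y$, fixed, and both sides have the
multipliers of $\phi(x)\phi(y)$. In each case they agree for deep $y$.
\end{proof}

Let $y$ be regular. An admissible operator of class $y+P$ has coefficients
that are regular at all points of $P$. The row
$\delta_{-\rho}K_{y+\rho+\rho'}$ is a nonzero multiple of $\delta_y$ plus
terms $\delta_z$ with $z<y$, because $\phi(-\rho)\ne0$. Hence there is a
unique series
\[
M_y=\sum_{\kappa\in Q_+}c_\kappa(y)\,K_{y+\rho+\rho'-\kappa}
\qquad\text{such that}\qquad\delta_{-\rho}M_y=\delta_y .
\]
Each $c_\kappa$ is a meromorphic function on $V$, holomorphic at the regular
points. The formal operators $M_y$ are admissible, they commute with $S$ and
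with each other, and
\begin{equation}\label{eM}
M_y=\frac{\phi(y)}{\phi(-\rho)}\,\hT_{y+\rho}+\text{lower terms}.
\end{equation}

\begin{lemma}\label{lexp}
Let $y$ be regular and $D\in\A_y$. Then the coefficients of $D$ are regular
at $-\rho$, and $D=\sum_\nu D_\nu(-\rho)M_{\nu-\rho}$.
\end{lemma}
\begin{proof}
By Lemma \ref{llead} and \eqref{eM}, we can subtract multiples of the
$M_{y+\mu}$ in order of decreasing height. This writes $D$ as a formal sum
$\sum_\mu b_\mu M_{y+\mu}$ with $b_\mu\in\C$. Its row at $-\rho$ is
$\sum_\mu b_\mu\delta_{y+\mu}$.
\end{proof}

The next statement is the main step.

\begin{proposition}\label{pglue}
If $y$ is regular and $s=s_i$ with $1\le i\le n$, then $M_y=sM_{sy}s$.
\end{proposition}
\begin{proof}
Write $\alpha=\alpha_i$ and $m=m_\alpha$. The operator $M'=sM_{sy}s$ is
admissible, commutes with $S$, has support in $y+s\rho-sQ_+$, and satisfies
$\delta_{-s\rho}M'=\delta_y$. By \eqref{ex}, each of $M_y$ and $M'$ has the
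same row at $-\rho$ as at $-s\rho$. So $D=M_y-M'$ is admissible, commutes
with $S$, and
\begin{equation}\label{erows}
\delta_{-\rho}D=\delta_{-s\rho}D=0 .
\end{equation}
Products of $D$ with elements of $S$ are defined, as the latter are finite.

Suppose $D\ne0$. Let $p$ be the linear form with $p(\alpha^\vee)=0$ and
$p(\alpha_j^\vee)=1$ for $j\ne i$. It is $s$-invariant, so $p(\nu-y-\rho)$ is
a nonpositive integer on the support of $D$. Let $D^{\rm top}\ne0$ be the sum
of the terms on which it is largest, and define $L_j^{\rm top}$ by maximizing
$p(\nu)$. Then $D^{\rm top}$ commutes with all $L_j^{\rm top}$.

Write $\phi=\phi_\alpha\phi_\perp$, where
$\phi_\alpha=\prod_{j=1}^m[\alpha(x)-j]$. The factor $\phi_\perp$ is
$s$-invariant. Put $a=\alpha(x)$. From \eqref{elead} and $W$-invariance,
\begin{align*}
\phi_\perp^{-1}L_j^{\rm top}\phi_\perp&=T_{\varpi_j}\qquad(j\ne i),\\
\phi_\perp^{-1}L_i^{\rm top}\phi_\perp&=
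\frac{[a-m]}{[a]}\,T_{\varpi_i}+\frac{[a+m]}{[a]}\,T_{s\varpi_i}=:\ell .
\end{align*}
Let $d=\phi_\perp^{-1}D^{\rm top}\phi_\perp=\sum f_\nu T_\nu$. The function
$f_\nu(x)\phi_\alpha(x+\nu)/\phi_\alpha(x)$ is elliptic and is invariant under
the shifts by $\varpi_j$, $j\neq i$. So it does not depend on the coordinates
$\alpha_j(x)$, $j\ne i$. Hence $f_\nu=f_\nu(a)$ is a meromorphic function of
one variable, with constant multipliers under $\Lambda$. By admissibility, it
has at most simple poles, and only at the points where
$a+\alpha(\nu)\in\{\pm1,\dots,\pm m\}+\Lambda$. Thus it has at most $2m$ poles
modulo $\Lambda$. None of them is an integer, because $y$ is regular.

Since $\phi_\perp(-s\rho)=\phi_\perp(-\rho)\ne0$, equation \eqref{erows}
shows that all $f_\nu$ vanish at $a=\pm m$. The equation $\ell d=d\ell$
expresses
\[
\frac{[a-m]}{[a]}\,f_{\nu-\varpi_i}(a+1)
+\frac{[a+m]}{[a]}\,f_{\nu-s\varpi_i}(a-1)
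\]
as a combination of $f_{\nu-\varpi_i}(a)$ and $f_{\nu-s\varpi_i}(a)$, with
coefficients that are regular at integer $a$. At $a=m$ it shows that all
$f_\nu$ vanish at $m-1$. Taking $a=m-1,\dots,1$ in turn, we get zeros at
$m-2,\dots,0$. In the same way, starting at $a=-m$, we get zeros at
$-m+1,\dots,0$. So every $f_\nu$ has $2m+1$ zeros that are distinct modulo
$\Lambda$. A nonzero meromorphic function with constant multipliers has
equally many zeros and poles. Therefore $d=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Proposition \ref{pglue}, $wM_yw^{-1}=M_{wy}$ for all $w\in W$ and all
regular $y$. If $y+\nu$ is in the support of $M_y$, then \eqref{eM} for
$M_{wy}$ gives $w\nu\le\rho$. So $\nu\in Z$, and $M_y$ is a finite operator of
the stated form, with $A_\nu$ meromorphic on $V\times V$.

If $x$, $y$ and $x+y$ are regular, the row of $M_xM_y$ at $-\rho$ is
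$\delta_xM_y$. Since $M_x$ and $M_y$ commute, $A_\nu(x,y)=A_\nu(y,x)$. By
construction, the polar divisor of $\Delta(x+y+\nu)A_\nu(x,y)$ has the form
$V\times H$. By symmetry it is empty. This defines $M_y$ for all $y\in V$.
Admissibility, the commutation relations, equivariance and \eqref{eM} extend
by continuity, and \eqref{eM} is the formula for $A_\rho$. Since
$A_\nu(x,-\rho)=A_\nu(-\rho,x)=\delta_{\nu\rho}$, we have $M_{-\rho}=1$.
Conjugating by the longest element of $W$ gives $M_\rho=1$. This proves (i).

For regular $y$ the operators $M_{y+\mu}$ span $\A_y$ by Lemma \ref{lexp}, and
their rows at $-\rho$ are linearly independent. Let $D\in S$, or let
$D=M_{y'}$ with $y+y'$ regular. The row of $M_yD$ at $-\rho$ is $\delta_yD$.
Lemma \ref{lexp} now gives $M_yD=\sum_\nu D_\nu(y)M_{y+\nu}$. This proves
(iii), and it proves (ii) for regular $y$. The general case of (ii) follows
by continuity.
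\end{proof}

\section{The spectral variety}

\begin{lemma}\label{lhol}
Fix $\mu\in P$. On the affine space $y_1+\dots+y_r=\mu$, the product
$M_{y_1}\cdots M_{y_r}$ is a holomorphic function with values in a
finite-dimensional subspace of $\A_0$.
\end{lemma}
\begin{proof}
The supports lie in a fixed finite set. By Lemma \ref{llead}, the elements of
$\A_0$ supported in this set form a finite-dimensional space. Its dual is
spanned by the values of the coefficients at finitely many points $x$ in
general position. Near a given $(y_1,\dots,y_r)$, we can choose these points
so that the values are holomorphic in the $y_i$.
\end{proof}

\begin{lemma}\label{lunit}
For every $y\in V$, the identity is a linear combination of the operators
$M_{y+\mu}M_{-y-\mu}$, $\mu\in P$.
\end{lemma}
\begin{proof}
By the symmetry of $A_\nu$, we have
$M_y=\phi(y)\sum_\nu a_\nu(x,y)\hT_{y+\nu}$ with $a_\nu$ elliptic in both
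variables. So the holomorphic vector-valued function $G(y)=M_yM_{-y}$ has the
same multipliers as $\Delta(y)$. A linear form that vanishes on $G(y+P)$
vanishes, by density, on all values of $G$. One of these values is
$G(\rho)=1$.
\end{proof}

Thus $1=\sum a_ib_i$ with $a_i\in\A_y$ and $b_i\in\A_{-y}$. For
$D\in\A_{y+y'}$ we get $D=\sum a_i(b_iD)$, so $\A_{y+y'}=\A_y\A_{y'}$. Any
point of $V$ is a sum of two regular points. By Theorem \ref{t1}, $\A$ is
therefore spanned by the products $M_yM_{y'}$ with $y,y'$ regular. In
particular $\A$ is commutative, and each $\A_y$ is an invertible
$\A_0$-module.

For $\mu\in P$ put $|\mu|=\max_w\hgt(w\mu)$. Then $|\mu+\nu|\le|\mu|+|\nu|$,
with equality exactly when $\mu$ and $\nu$ lie in a common closed Weyl
chamber. Following \cite{St} and \cite{GS}, put
\[
\mu_w=w\sum_{i:\,w\alpha_i<0}\varpi_i,\qquad w\in W .
\]

\begin{lemma}\label{lfree}
For regular $y$, the operators $M_{y+\mu_w}$ form a basis of $\A_y$ over $S$.
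\end{lemma}
\begin{proof}
Every $\mu\in P$ has a unique expression $\mu=\mu_w+w\lambda$ with
$\lambda\in P_+$. Here $w=w(\mu)$ is the shortest element such that
$w^{-1}\mu$ is dominant. By Theorem \ref{t1},
\[
L_\lambda M_{y+\mu_w}=\sum_\nu L_{\lambda,\nu}(y+\mu_w)\,M_{y+\mu_w+\nu}.
\]
We have $|\nu|<|\lambda|$ unless $\nu\in W\lambda$, and the coefficients with
$\nu\in W\lambda$ are nonzero. Let $W'$ be the stabilizer of $w^{-1}\mu_w$.
The points $\mu'=\mu_w+\nu$ with largest $|\mu'|$ are the $\mu_w+w'\lambda$
with $w'\in wW'$, and for them $w(\mu')\in wW'$. Since $w$ is the shortest
element of $wW'$, either $\mu'=\mu_w+w\lambda$ or $w(\mu')$ is longer than
$w$. Order $P$ by increasing $|\mu|$, and then by decreasing length of
$w(\mu)$. The operators $L_\lambda M_{y+\mu_w}$ are related to the basis
$M_{y+\mu}$ by a triangular matrix with nonzero diagonal.
\end{proof}

The maps $D\mapsto(Da_i)_i$ and $(D_i)_i\mapsto\sum D_ib_i$ show that $\A_0$
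is a direct summand of a finite sum of copies of $\A_y$. Taking $y$ regular,
we see that it is a finitely generated projective $S$-module, and hence free
by the Quillen--Suslin theorem. As there are no zero divisors, each of $\A_0$
and $\A_y$ embeds in the other, so the rank is $|W|$. The group $W$ acts on
$\A_0$ by conjugation and fixes $S$. The action is faithful, because the
$M_{w\rho'}$ with $w\ne1$ differ from $M_{\rho'}$ by \eqref{eM}. So the
extension of fraction fields is Galois with group $W$. Since $S$ is
integrally closed, $\A_0^W=S$.

For the last assertion of Theorem \ref{t2} we need two more lemmas.

\begin{lemma}\label{ladm}
Every element of $\A_0$ is admissible.
\end{lemma}
\begin{proof}
It suffices to treat $M_yM_{y'}$ with $y$ regular and $y+y'\in P$. Its kernel
is
\[
\sum_{u\in x+y+P}\frac{M_y\ang{x,u}\,M_{y'}\ang{u,z}}{\Delta(u)} .
\]
Along a hyperplane $\alpha(u)=j$, $1\le j\le m_\alpha$, the terms $u$ and
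$u-j\alpha^\vee$ have equal numerators, and their poles cancel by Lemma
\ref{lres}. By \eqref{emult} there are no poles on the translates of this
hyperplane by $\Lambda P$ either. At a generic point of a hyperplane
occurring in \eqref{ex} or \eqref{ez}, no denominator vanishes, since $y$ is
regular. There the required identity holds term by term.
\end{proof}

The formal operators $L_\lambda=\prod L_i^{\alpha_i(\lambda)}$ are defined for
all $\lambda\in P$ and satisfy \eqref{elead}. By \eqref{eM},
\begin{equation}\label{eN}
N=\frac{\phi(\rho')}{\phi(-\rho)}\,\hT_{\rho+\rho'}+\text{lower terms},
\end{equation}
so $N$ has a formal inverse. By Lemma \ref{llead}, every $D\in\A_0$ has a
unique expansion
\begin{equation}\label{eexp}
DN^{-1}=\sum_{\lambda\in P}c_\lambda(D)L_\lambda,\qquad c_\lambda(D)\in\C,
\end{equation}
in which $\lambda$ ranges over a finite union of sets $\nu-Q_+$.

\begin{lemma}\label{lwall}
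If $D\in\A_0$ and $s_iDs_i=-D$, then $c_\lambda(D)=0$ whenever
$\alpha_i(\lambda)<0$.
\end{lemma}
\begin{proof}
Write $s=s_i$, $\alpha=\alpha_i$ and $m=m_\alpha$. We first show that
$r=\alpha(\nu)$ exceeds $2m$ for every maximal element $\nu$ of the support
of such an operator. The support is $s$-invariant, so $r\geq0$. Suppose
$r\le2m$. On the hyperplane $\alpha(x)=-\min(r,m)$, the point $z=x+\nu$
satisfies $0\le\alpha(z)\le m$. There, by Lemma \ref{ladm},
\[
D\ang{x,z}=D\ang{sx,sz}=-D\ang{x,z}.
\]
But by Lemma \ref{llead}, $D\ang{x,z}$ is a nonzero multiple of
$\phi(x)\phi(-z)$, which does not vanish identically on this hyperplane. So
$r>2m$.

Now suppose that the lemma fails. Let $\lambda$ be maximal among the points
with $c_\lambda(D)\ne0$ and $\alpha(\lambda)<0$. There are finitely many
$\lambda'>\lambda$ with $c_{\lambda'}(D)\neq0$, and they satisfy
$\alpha(\lambda')\geq0$. Choose a positive multiple $\eta$ of
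$\sum_{j\ne i}\varpi_j$ such that all these $\lambda'+\eta$ are dominant. Then
\[
DL_\eta-N\sum_{\lambda'>\lambda}c_{\lambda'}(D)L_{\lambda'+\eta}
\]
lies in $\A_0$ and changes sign under $s$. Its support has the maximal element
$\nu=\lambda+\eta+\rho+\rho'$, and $\alpha(\nu)=\alpha(\lambda)+2m+1\le2m$.
This contradicts the first part.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t2}]
If $D$ is anti-invariant under $W$, then by Lemma \ref{lwall} only dominant
$\lambda$ occur in \eqref{eexp}. There are finitely many of them, so
$D\in NS$. Hence
\[
\tr D=N^{-1}\sum_{w\in W}\sgn(w)\,wDw^{-1}
\]
defines an $S$-linear map $\A_0\to S$. It is the field trace of $D/N$. For
regular $y$, consider the matrix
\[
G_{vw}=\tr\bigl(M_{y+\mu_v}M_{-y+\mu_w}\bigr),\qquad v,w\in W .
\]
By Lemma \ref{lfree}, it is the Gram matrix of the pairing
$\A_y\times\A_{-y}\to S$, $(a,b)\mapsto\tr(ab)$. Its determinant is nonzero,
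because the trace form of a separable field extension is nondegenerate.

Let $\deg D$ be the maximum of $|\nu|$ over the support of $D$. For operators
with $W$-invariant support it is the maximum of $\hgt\nu$, so it is additive
on products of invariant and anti-invariant operators. We have
$\deg N=2|\rho|+|\rho_0|$, and $|\nu|\le|\rho|$ on $Z$. Therefore
\[
\deg G_{vw}\le|\mu_v|+|\mu_w|-|\rho_0| .
\]
For each $i$, exactly half of the $w\in W$ satisfy $w\alpha_i<0$. So
$2\sum_w|\mu_w|=|W|\,|\rho_0|$, and $\deg\det G\le0$. Thus $\det G$ is a
nonzero constant, and the pairing is perfect.

This says that the map $\A_0\to\Hom_S(\A_0,S)$, $D\mapsto\tr(D\,\cdot\,)$,
becomes an isomorphism after tensoring with the invertible module $\A_{-y}$.
So it is an isomorphism. Since $\A_0$ is finite and free over the polynomial
ring $S$, it is Cohen--Macaulay with dualizing module $\Hom_S(\A_0,S)$. We
have shown that this module is freely generated by $\tr$, which corresponds
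to the form $dL_1\wedge\dots\wedge dL_n/N$.
\end{proof}

\section{Eigenvalues}

We obtain the Baker--Akhiezer function as the eigenvalue of $M_y$, viewed as
a function of $y$.

\begin{proposition}\label{pchi}
Every $t\in X$ extends to a homomorphism $\chi:\A\to\C$ such that
$\chi(M_y)$ is an entire function of $y$.
\end{proposition}
\begin{proof}
The modules $\A_y$ are invertible. So the spaces
$\ell_y=\A_y/(\ker t)\A_y$ are lines, and multiplication gives isomorphisms
$\ell_y\otimes\ell_{y'}\to\ell_{y+y'}$. Their nonzero elements form an Abelian
group $G$, which is an extension of $V/P$ by $\C^\times$.

Given $y_0$, Lemma \ref{lunit} provides $\mu\in P$ with
$t(M_{y_0+\mu}M_{-y_0-\mu})\neq0$. By Lemma \ref{lhol} this inequality holds
for all $y$ near $y_0$, so $M_{y+\mu}$ is a basis of $\ell_y$ there. The
coordinate of $D\in\A_y$ in this basis is
\[
t(DM_{-y-\mu})\big/t(M_{y+\mu}M_{-y-\mu}).
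\]
By the same lemma, the transition functions between these local bases are
holomorphic, and so are the multiplication and the section $y\mapsto M_y$.
Hence $G$ is a commutative complex Lie group.

Split the sequence of Lie algebras and exponentiate. This gives a holomorphic
homomorphism $e:V\to G$ with $e(y)\in\ell_y$. After multiplying it by the
exponential of a linear form, we may assume that $e(\varpi_i)=1$ for all $i$.
For $D\in\A_y$ define $\chi(D)$ by $D\equiv\chi(D)e(y)$ in $\ell_y$.
\end{proof}

\begin{definition}
The \emph{Baker--Akhiezer function} at $t\in X$ is $\psi(t,y)=\chi(M_y)$.
\end{definition}

It is determined by $t$ up to a character of $V/P$. If $\sum y_i\in P$, then
$\prod\psi(t,y_i)=t(\prod M_{y_i})$ is a well-defined regular function on $X$.
The integrands in Theorem \ref{t3} are of this form.

\begin{proof}[Proof of Theorem \ref{t3}]
We have $\psi(t,\rho)=1$ because $M_\rho=1$. Applying $\chi$ to Theorem
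\ref{t1}(ii) gives \eqref{eprod}, that is, $M_y\psi=\chi(M_y)\psi$. As the
$M_y$ generate $\A$, we get $D\psi=\chi(D)\psi$ for all $D\in\A$. For
$a\in\Lambda P$ the operator $\hT_a$ commutes with every operator of elliptic
type, so it belongs to $\A$. Hence $\psi/\phi$ has constant multipliers.

Put $\res D=c_{-\rho_0}(D)$. This is the coefficient of
$(L_1\cdots L_n)^{-1}$ in $DN^{-1}$. Lemma \ref{lwall}, applied to
$D-s_iDs_i$, shows that $\res$ is $W$-invariant. Let $z-z'\in P$. By
\eqref{eM} and \eqref{eN},
\[
M_zM_{-z'}N^{-1}=\frac{\phi(z)\phi(-z')}{\phi(-\rho)\phi(\rho')}\,
L_{z-z'-\rho_0}+\text{lower terms}.
\]
So $\res(M_zM_{-z'})$ vanishes unless $z-z'\in Q_+$. By invariance it vanishes
unless $w(z-z')\in Q_+$ for all $w$, that is, unless $z=z'$. Therefore
\begin{equation}\label{eres}
\phi(-\rho)\phi(\rho')\res(M_zM_{-z'})=\delta_{zz'}\Delta(z).
\end{equation}

It remains to write $\res$ as an integral. By Lemma \ref{llead}, each
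$D\in\A_0$ is a formal series in the $L_\lambda$. Replace $L_\lambda$ by the
monomial $\epsilon^\lambda=\prod\epsilon_i^{\alpha_i(\lambda)}$, where
$\epsilon\in(\C^\times)^n$. The series is a monomial times a power series in
suitable roots of the variables $\epsilon^{-\alpha_i^\vee}$. It is algebraic
over $\C(\epsilon)$, and algebraic power series converge. Since $\A_0$ is
finitely generated, all these series converge in a common region
$|\epsilon^{-\alpha_i^\vee}|<\delta$, $i=1,\dots,n$. They define a holomorphic
section of $X\to\Spec S=\C^n$ over this region. For small $\delta$ the function
$N$ has no zeros on this section, by \eqref{eN}. Let $\mathcal T$ be the image
of a torus $|\epsilon_i|=r_i$ in the region. By Cauchy's formula,
\[
\int_{\mathcal T}t(D)\,\Omega=\phi(-\rho)\phi(\rho')\res D .
\]
Now \eqref{eres} becomes \eqref{eorth}. Multiplying \eqref{eprod} by
$\psi(t,-z)$ and integrating gives \eqref{ever} for regular $x+y$, and the
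general case follows by continuity.
\end{proof}

\noindent\emph{Remarks.}
\begin{enumerate}
\item[1.] There is a Weyl character formula: for $y\in\Gamma$,
\[
N\,F_y=\sum_{w\in W}\sgn(w)M_{wy}.
\]
To see this, call the right side $h(y)$, for any $y\in V$. By \eqref{ex} and
the symmetry of $A_\nu$, we have $M_y=M_{s_\alpha y}$ when
$\alpha(y)\in\{1,\dots,m_\alpha\}$. So $h$, applied to an entire function and
evaluated at a generic point, belongs to $\mathcal H$ as a function of $y$. By
Theorem \ref{t1}(iii), an element $D\in S$ acting on the variable $y$ sends
$h(y)$ to $h(y)D$. Apply Lemma \ref{lcone} with $D=F_y$ at the point $\rho'$.

\item[2.] Let $\gamma$ be real and irrational. A meromorphic function that is
periodic under $P$ and $\omega P$ is constant, so Lemma \ref{llead} holds for
all operators with $\omega P$-periodic meromorphic coefficients. If such an
operator has shifts in $P$ and commutes with $S$, it is a series in the
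$L_\lambda$, and hence of elliptic type. So $\A_0$ is also the commutant in the
sense of Theorem \ref{t0}.

\item[3.] The function $\psi(t,y)$ has the properties of the matrix in
Verlinde's formula. It diagonalizes the fusion rules, it satisfies the
orthogonality relation \eqref{eorth}, and it gives the structure constants by
\eqref{ever}. In particular $\Delta(z)A_\nu(x,y)$ is symmetric in the three
variables $x,y,-z$. We have not constructed an action of $SL(2,\Z)$, so that
part of the question in \cite{FV1} is not answered here. Nor do we treat the
twisted and non-reduced systems of \cite{K}.
\end{enumerate}

\section{The Galois group}

Let $\mathcal K$ be the field of $P$-periodic meromorphic functions on $V$. For
$\epsilon\in\C^n$, the meromorphic solutions of
\begin{equation}\label{eeig}
L_if=\epsilon_if,\qquad i=1,\dots,n,
\end{equation}
form a vector space over $\mathcal K$. The functions $f/\phi$ satisfy a system
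with elliptic coefficients. Let $\mathcal F$ be the field generated by these
functions and their shifts by $P$, the elliptic functions, and $\mathcal K$.

\begin{definition}
The \emph{Galois group} of \eqref{eeig} is the group of automorphisms of
$\mathcal F$ that commute with the shifts by $P$ and fix all elliptic functions
and all elements of $\mathcal K$.
\end{definition}

By Theorem \ref{t2}, the fiber $X_\epsilon$ of $X\to\C^n$ consists of $|W|$
distinct points for generic $\epsilon$.

\begin{thm}
If $X_\epsilon$ has $|W|$ points, then the functions $\psi(t,\cdot)$,
$t\in X_\epsilon$, form a basis of the solutions of \eqref{eeig} over
$\mathcal K$, and the Galois group is Abelian.
\end{thm}
\begin{proof}
Choose $D\in\A_0$ taking distinct values at the points of $X_\epsilon$. The
functions $\psi(t,\cdot)$ are eigenvectors of the $\mathcal K$-linear map $D$
with distinct eigenvalues, so they are linearly independent.

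The triangular elimination in the proof of Lemma \ref{lfree} expresses every
$f(x+\mu)$, for a solution $f$, through the $|W|$ functions $f(x+\mu_w)$. The
coefficients are meromorphic and do not depend on $f$. So, for any $|W|+1$
solutions, the vectors $(f(x+\mu))_{\mu\in P}$ are linearly dependent over the
meromorphic functions. Take a shortest relation with one coefficient equal to
$1$. Its shifts by $P$ are again such relations, so its coefficients lie in
$\mathcal K$. Hence the dimension is $|W|$.

Put $u_t=\psi(t,\cdot)/\phi$. Since $u_t$ has constant multipliers,
$T_\mu u_t/u_t$ is elliptic for $\mu\in P$. So if $g$ is in the Galois group,
then $g(u_t)/u_t\in\mathcal K^\times$. The map $g\mapsto(g(u_t)/u_t)_t$ is an
injective homomorphism to $(\mathcal K^\times)^{|W|}$.
\end{proof}

In particular the commutative algebra $\A_0$ separates the solutions of the
generic eigenvalue problem. This is algebraic integrability in the sense of
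\cite{CV} and \cite{BEG}.

\end{document}
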